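\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof for a pointwise cubic average]{A short proof of pointwise convergence of a cubic average for two commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso and Sun used magic extensions and strictly ergodic models to show that the average
\[\frac{1}{N^2}\sum_{i,j=0}^{N-1}f_0(S^ix)f_1(T^jx)f_2(S^iT^jx)\]
converges a.e. whenever $S$ and $T$ are commuting measure preserving transformations and $f_0,f_1,f_2$ are bounded. We deduce their theorem directly from Birkhoff's ergodic theorem, using weak$^{\ast}$ compactness and one orthogonal projection.
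\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pointwise convergence of a cubic average}
By a \emph{system} $(X,\mu,S,T)$ we mean a probability space $(X,\mu)$ together with measure preserving maps $S,T\colon X\to X$ such that $ST=TS$. This paper concerns the cubic average
\begin{equation}\label{eq:cubic}
\frac{1}{N^2}\sum_{i,j=0}^{N-1}f_0(S^ix)f_1(T^jx)f_2(S^iT^jx).
\end{equation}

For $S=T$, its convergence in $L^2$ is due to Bergelson \cite{B}, and Host and Kra \cite{HK} treated cubes of every dimension. The corresponding pointwise results were obtained by Assani \cite{As}, and by other methods by Chu and Frantzikinakis \cite{CF} and by Huang, Shao and Ye \cite{HSY}.

For general commuting transformations, convergence in $L^2$ was established by Austin \cite{Au1} and by Host \cite{H}. Donoso and Sun \cite{DS1} then proved pointwise convergence. We give a short proof of their result:

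\begin{thm}\label{thm:main}
For every system $(X,\mu,S,T)$ and all $f_0,f_1,f_2\in L^\infty(\mu)$, the average \eqref{eq:cubic} has a limit as $N\to\infty$ for $\mu$-a.e. $x\in X$.
\end{thm}

Neither ergodicity nor invertibility is assumed.

The proof in \cite{DS1} passes to a free ergodic magic extension, builds a topological model for it with the Jewett--Krieger and Weiss--Rosenthal theorems, and shows that the space of dynamical cubes of this model is strictly ergodic. The average can then be bounded by a Host seminorm. The only other proof that we know of \cite{DS2} covers any number of transformations, and it adds sated extensions to these tools. Harmonic analysis yields quantitative norm convergence, but Durcik and \v{S}kreb \cite{DSk} point out that their methods do not recover the pointwise statement.

\subsection{Dual functions for the cubic average}
We fix $f_0$ and $f_1$ and view \eqref{eq:cubic} as a linear operator acting on the last function:
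\[A_Nh(x)=\frac{1}{N^2}\sum_{i,j=0}^{N-1}f_0(S^ix)f_1(T^jx)h(S^iT^jx).\]
Our main tool is a family of functions which controls these operators, and on which convergence can be checked directly.

\begin{thm}\label{thm:dual}
Let $S,T$ be commuting homeomorphisms of a compact metric space $X$, let $\mu$ be a Borel probability measure which is invariant and ergodic for the group they generate, and let $f_0,f_1\colon X\to[-1,1]$ be continuous. There is a family $\D$ of Borel functions $X\to[-1,1]$ such that:
\begin{enumerate}
\item for every $D\in\D$, the sequence $A_ND$ converges a.e.;
\item for every bounded real Borel function $h$,
\[\limsup_{N\to\infty}|A_Nh(x)|\le\sup_{D\in\D}\Bigl|\int hD\,d\mu\Bigr|\quad\text{for a.e. }x.\]
\end{enumerate}
\end{thm}

The hypotheses cost nothing: they are met by passing to a shift space and taking an ergodic component.

\subsection{Proof strategy and organization}
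The elements of $\D$ come from extensions of $X$. In an extension we multiply a $T$-invariant function by an $S$-invariant one, and we take the conditional expectation of this product on $X$. Property (1) holds because the average splits, in the extension, into two Birkhoff averages, and bounded a.e. convergence survives conditional expectation. Property (2) holds because each limit point of the empirical measures of $(S^ix,T^jx,S^iT^jx)$ is such an extension. Theorem \ref{thm:main} follows by projecting $f_2$ onto the closed span of $\D$.

Several of these ideas have been used before. The transformations on our extensions are the side transformations of Host \cite{H} with one coordinate removed, and the splitting into two Birkhoff averages is the structured case in \cite[Section 5]{DS1}. Testing a function against invariant functions in all extensions is the idea behind Austin's sated systems \cite{Au2}. The closest argument that we know of is that of Chu and Zorin-Kranich \cite[Section 2]{CZ}, who treat a limit point of integrated cubic averages as an extension of a sated system on the way to norm convergence. Obtaining joinings from generic points goes back to Furstenberg \cite{F}; see \cite{LRR} for the link between joinings and a.e. convergence. Decomposing a function by means of dual functions is also a standard device \cite{HK,G}. What we add is the observation that each extension can be handled separately and the result brought back to $X$. No single extension has to serve for all limit points, and so we need neither a magic or sated system nor a uniquely ergodic model. We do not reprove the existence of the strictly ergodic models of \cite{DS1}.

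Section 2 collects the standard facts that we use. Theorem \ref{thm:dual} is proved in Section 3, and Theorem \ref{thm:main} in Section 4.

\section{Background material}

\subsection{The ergodic theorem}
For a measure preserving map $R$ of a probability space, write $M_N^Rh=\frac1N\sum_{n=0}^{N-1}h\circ R^n$. Birkhoff's theorem says that for integrable $h$, the sequence $M_N^Rh$ converges a.e. to a function with the same integral as $h$.

A system is \emph{ergodic} if every set invariant under both $S$ and $T$ has measure $0$ or $1$. In an ergodic system, every bounded measurable $h$ satisfies
\begin{equation}\label{eq:erg}
\lim_{N\to\infty}\frac{1}{N^2}\sum_{i,j=0}^{N-1}h(S^iT^jx)=\int h\,d\mu\quad\text{for a.e. }x.
\end{equation}
This classical fact follows from Birkhoff's theorem. Indeed, let $h'=\lim M_N^Th$, $h''=\lim M_N^Sh'$ and $r_K=\sup_{n\ge K}|M_n^Th-h'|$. For $N\ge K$ we have $|M_N^SM_N^Th-M_N^Sh'|\le M_N^Sr_K$. Thus $\int\limsup_N|M_N^SM_N^Th-h''|\,d\mu\le\int r_K\,d\mu$, which tends to $0$ as $K\to\infty$. So the limit in \eqref{eq:erg} exists a.e. It is invariant under $S$ and $T$, and hence equals $\int h\,d\mu$.

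When $X$ is a compact metric space, a point $x$ is \emph{generic} if the equality in \eqref{eq:erg} holds at $x$ for all continuous $h$. Since $C(X)$ is separable, a.e. point of an ergodic system is generic.

\subsection{Extensions and conditional expectation}\label{sec:cond}
Let $(Y,\lambda,S^*,T^*)$ and $(X,\mu,S,T)$ be systems with invertible transformations. The first is an \emph{extension} of the second through $\pi\colon Y\to X$ if $\pi\lambda=\mu$, $\pi\circ S^*=S\circ\pi$ and $\pi\circ T^*=T\circ\pi$. For $F\in L^\infty(\lambda)$, the conditional expectation $\E_\lambda(F|X)\in L^\infty(\mu)$ is characterized by
\[\int_X h\,\E_\lambda(F|X)\,d\mu=\int_Y(h\circ\pi)F\,d\lambda\quad\text{for all }h\in L^\infty(\mu).\]
It is bounded by $\|F\|_\infty$. The characterization and the invariance of the two measures give
\begin{equation}\label{eq:cond}
\E_\lambda\bigl((h\circ\pi)\cdot(F\circ S^{*i}T^{*j})\,\big|\,X\bigr)=h\cdot\bigl(\E_\lambda(F|X)\circ S^iT^j\bigr)
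\end{equation}
for $h\in L^\infty(\mu)$ and $i,j\in\Z$. We also use the conditional dominated convergence theorem: if a uniformly bounded sequence $F_N$ converges $\lambda$-a.e., then $\E_\lambda(F_N|X)$ converges $\mu$-a.e.

\section{Dual functions}

In this section we prove Theorem \ref{thm:dual}, whose hypotheses are in force throughout. On $X^3$, consider the commuting homeomorphisms
\[S^*=S\times\id\times S,\qquad T^*=\id\times T\times T,\]
and the projection $\pi(x_0,x_1,x_2)=x_2$.

\begin{defn}
Let $\J$ be the set of Borel probability measures $\lambda$ on $X^3$ which are invariant under $S^*$ and $T^*$ and satisfy $\pi\lambda=\mu$. The \emph{dual function} of $\lambda\in\J$ is
\[D_\lambda=\E_\lambda(F|X),\qquad\text{where }F(x_0,x_1,x_2)=f_0(x_0)f_1(x_1).\]
We take Borel versions with values in $[-1,1]$, and set $\D=\{D_\lambda:\lambda\in\J\}$.
\end{defn}

Thus for every bounded Borel function $h$,
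\begin{equation}\label{eq:dual}
\int_X hD_\lambda\,d\mu=\int_{X^3}f_0(x_0)f_1(x_1)h(x_2)\,d\lambda.
\end{equation}

\subsection{Convergence for dual functions}

\begin{proof}[Proof of Theorem \ref{thm:dual}(1)]
Let $\lambda\in\J$. For $\vec x=(x_0,x_1,x_2)$, put
\[U(\vec x)=f_0(x_0)f_0(x_2),\qquad V(\vec x)=f_1(x_1)f_1(x_2).\]
Since $F(S^{*i}T^{*j}\vec x)=f_0(S^ix_0)f_1(T^jx_1)$, we have
\[f_0(S^ix_2)f_1(T^jx_2)\,F(S^{*i}T^{*j}\vec x)=U(S^{*i}\vec x)\,V(T^{*j}\vec x).\]
Take conditional expectations, apply \eqref{eq:cond} on the left, and average over $0\le i,j<N$. This gives
\[A_ND_\lambda=\E_\lambda\bigl(M_N^{S^*}U\cdot M_N^{T^*}V\,\big|\,X\bigr)\quad\mu\text{-a.e.}\]
The functions $M_N^{S^*}U$ and $M_N^{T^*}V$ are bounded by $1$, and they converge $\lambda$-a.e. by Birkhoff's theorem. By conditional dominated convergence, $A_ND_\lambda$ converges $\mu$-a.e.
\end{proof}

\subsection{Dual functions control the average}

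\begin{proof}[Proof of Theorem \ref{thm:dual}(2)]
Suppose first that $h$ is continuous, and let $x$ be generic. We have
\[A_Nh(x)=\int f_0(x_0)f_1(x_1)h(x_2)\,d\lambda_N,\quad\text{where }\lambda_N=\frac{1}{N^2}\sum_{i,j=0}^{N-1}\delta_{S^{*i}T^{*j}(x,x,x)}.\]
Choose a subsequence along which $|A_Nh(x)|$ tends to its upper limit and $\lambda_N$ converges weak$^{\ast}$ to a probability measure $\lambda$. The measures $S^*\lambda_N-\lambda_N$ and $T^*\lambda_N-\lambda_N$ have total variation at most $2/N$, so $\lambda$ is invariant under $S^*$ and $T^*$. As $x$ is generic, $\pi\lambda=\mu$. Hence $\lambda\in\J$ (in particular $\J$ is not empty), and \eqref{eq:dual} gives
\[\limsup_{N\to\infty}|A_Nh(x)|=\Bigl|\int hD_\lambda\,d\mu\Bigr|\le\sup_{D\in\D}\Bigl|\int hD\,d\mu\Bigr|.\]

Now let $h$ be a bounded Borel function. Given $\epsilon>0$, choose a continuous $\widehat h$ with $\|h-\widehat h\|_1\le\epsilon$. Applying \eqref{eq:erg} to $|h-\widehat h|$ shows that $\limsup_N|A_N(h-\widehat h)|\le\epsilon$ a.e. Since every $D\in\D$ is bounded by $1$, we get
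\[\limsup_{N\to\infty}|A_Nh|\le\sup_{D\in\D}\Bigl|\int\widehat hD\,d\mu\Bigr|+\epsilon\le\sup_{D\in\D}\Bigl|\int hD\,d\mu\Bigr|+2\epsilon\quad\text{a.e.}\]
Let $\epsilon$ tend to $0$ along a sequence.
\end{proof}

\begin{rem}
In \cite{DS1}, the structured functions are those measurable with respect to $\I_S\vee\I_T$, the join of the $\sigma$-algebras of $S$-invariant and of $T$-invariant sets. A dual function need not be of this kind. If $S=T$ is an irrational rotation of the circle, then $\I_S\vee\I_T$ is trivial, whereas the Haar measure of the group $\{x_2=x_0+x_1\}$ belongs to $\J$ and has dual function $f_0*f_1$. Allowing such functions is what lets us decompose $f_2$ without enlarging $X$.
\end{rem}

\section{Application to pointwise convergence}

We first carry out the routine passage to a shift space.

\begin{lem}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:main} under the hypotheses of Theorem \ref{thm:dual}, with $f_2\colon X\to[-1,1]$ continuous.
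\end{lem}

\begin{proof}
Consider an arbitrary system. By trilinearity, and after a change on a null set, we may assume that $f_0,f_1,f_2$ take values in $[-1,1]$. The law under $\mu$ of the array
\[\bigl(f_0(S^iT^jx),f_1(S^iT^jx),f_2(S^iT^jx)\bigr)_{i,j\ge0}\]
is invariant under the two shifts. By Kolmogorov's extension theorem, it extends to a shift invariant probability measure $\nu$ on the compact metrizable space $\Omega=([-1,1]^3)^{\Z^2}$. (If $S$ and $T$ are invertible, simply let $i,j$ range over $\Z$.)

Form the average \eqref{eq:cubic} on $\Omega$, using the two shifts and the three coordinate functions at the origin, which are continuous. Let $C\subseteq\Omega$ be the Borel set where it converges. This average involves only entries with $i,j\ge0$, so the original average converges on a set of $\mu$-measure $\nu(C)$. By the ergodic decomposition \cite[Chapter 8]{EW}, $\nu$ is an integral of ergodic shift invariant probability measures. The special case in the statement says that each of them gives measure $1$ to $C$, and so $\nu(C)=1$.
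\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in the setting of Lemma \ref{lem:reduction}. Let $P$ be the orthogonal projection of the real Hilbert space $L^2(\mu)$ onto the closed linear span of $\D$. Given $\epsilon>0$, choose a finite linear combination $g$ of elements of $\D$ with $\|Pf_2-g\|_2\le\epsilon$. The function $f_2-g$ is bounded, and for every $D\in\D$,
\[\Bigl|\int(f_2-g)D\,d\mu\Bigr|=\Bigl|\int(Pf_2-g)D\,d\mu\Bigr|\le\epsilon.\]
By Theorem \ref{thm:dual}(2), $\limsup_N|A_Nf_2-A_Ng|\le\epsilon$ a.e. By Theorem \ref{thm:dual}(1), applied to the finitely many functions that make up $g$, the sequence $A_Ng$ converges a.e. Therefore
\[\limsup_{N\to\infty}A_Nf_2-\liminf_{N\to\infty}A_Nf_2\le2\epsilon\quad\text{a.e.}\]
Taking $\epsilon=1,\frac12,\frac13,\dots$ shows that $A_Nf_2$, which is the average \eqref{eq:cubic}, converges a.e.
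\end{proof}

\end{document}
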